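\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\la{\langle}\def\ra{\rangle}
\def\F{\mathbb F}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\z#1{{\bf Z}(#1)}
\def\van#1{{\rm Van}(#1)}
\def\o#1{\overline{#1}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{hy}[lem]{Setting}

\title{On common zeros of characters and derangements in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite solvable group can have arbitrarily many nonlinear irreducible characters no two of which have a common zero, and we find the exact maximum for each Fitting height. The same construction shows that every finite group is the quotient of a primitive permutation group by the subgroup generated by its derangements.
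\end{abstract}

\bigskip
\textbf{2020 MR Subject Classification}\,\, 20C15, 20B15.

\section{Introduction}
For a character $\chi$ of a finite group $G$, let $\van\chi=\{g\in G\mid \chi(g)=0\}$ be the set of its \emph{zeros}. Burnside proved that this set is nonempty whenever $\chi$ is irreducible and nonlinear.

To measure how much these sets are forced to overlap, let $\alpha(G)$ be the largest number of nonlinear irreducible characters of $G$ whose sets of zeros are pairwise disjoint. Thus $\alpha(G)$ is the independence number of the \emph{common-zero graph} $\Gamma_v(G)$, whose vertices are the nonlinear irreducible characters, two of them being adjacent when they have a common zero. For instance, $\alpha(S_4)=2$ and $\alpha(A_5)=3$.

This graph was introduced by N.N. Hung, A. Moret\'o and L. Morotti~\cite{HMM}, who showed that it has at most two connected components if $G$ is solvable, and at most three if $G$ is simple.

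In~\cite{LMPST}, M.L. Lewis, L. Morotti, E. Pacifici, L. Sanus and H.P. Tong-Viet took up the problem of determining how many nonlinear irreducible characters are needed to guarantee that two of them share a zero. The results just quoted suggest a very small number. To our knowledge it has remained open whether any absolute bound exists, even for solvable groups. We show that there is none, and we give the exact answer for solvable groups of each Fitting height.

\begin{thmA}
Let $p_1,\ldots,p_n$ be distinct primes. Then there is a solvable $\{p_1,\ldots,p_n\}$-group of Fitting height $n$ having $n$ nonlinear irreducible characters, no two of which have a common zero. The maximum of $\alpha(G)$ over the solvable groups $G$ of Fitting height $n$ is exactly $n$.
\end{thmA}

The new part is the construction. We believe that the upper bound by the Fitting height is already in~\cite{LMPST}, and we prove it only for completeness. The construction also rules out any forbidden induced subgraph.

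\begin{corB}
Every finite simple graph is an induced subgraph of $\Gamma_v(G)$, for some solvable group $G$ of odd order.
\end{corB}

Behind these results there is a fact about permutation groups. For a transitive group $B$, let $D(B)$ be the subgroup generated by the \emph{derangements}, that is, the elements without fixed points. If $B$ is a Frobenius group, then $B/D(B)$ is isomorphic to a Frobenius complement. R.A. Bailey, P.J. Cameron, M. Giudici and G.F. Royle~\cite{BCGR} constructed examples where $B/D(B)$ is not a Frobenius complement, and asked which groups can arise in this way. In the language of Frobenius--Wielandt groups, C.M. Scoppola~\cite{S} had shown that there is no restriction on the Sylow subgroups. We prove that all finite groups arise, and that one can even prescribe which cosets contain derangements.

Call a subset $S$ of a group $A$ \emph{closed} if it is a nonempty union of conjugacy classes and $\la a\ra\subseteq S$ for all $a\in S$.

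\begin{thmC}
Let $A$ be a finite group and let $S$ be a closed subset of $A$.
\begin{description}
\item[(1)] There is an epimorphism from a finite transitive permutation group $B$ onto $A$, whose kernel is generated by derangements and which maps the set of derangements onto $S$. If $S=\{1\}$ and $q$ is a prime not dividing $|A|$, then $B$ can be chosen primitive of $q$-power degree.
\item[(2)] There are a finite group $G$, a character $\chi\in\irr G$ and an epimorphism from $G$ onto $A$, whose kernel is generated by zeros of $\chi$ and which maps $\van\chi$ onto $S$.
\end{description}
If $A$ is solvable, then $B$ and $G$ can be chosen solvable. In particular, taking $S=\{1\}$, we have $A\cong B/D(B)\cong G/\la\van\chi\ra$.
\end{thmC}

This freedom contrasts with the behaviour of the elements on which \emph{no} irreducible character vanishes. In a solvable group they lie in the Fitting subgroup, as recently proved in~\cite{YZ} and~\cite{R}. In any finite group, they form an abelian normal subgroup as soon as their proportion exceeds the one in $A_7$, by a theorem of Y. Zeng, D. Yang and S. Dolfi~\cite{ZYD}.

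Our method has a parallel in~\cite{ZYD}. There, a character is evaluated on an abelian normal subgroup as a sum of roots of unity over an orbit of linear characters. Its vanishing is then decided by passing to $p$-parts and by counting the terms of the sum. We use this counting argument in part (3) of Lemma~\ref{bridge}. Our construction goes in the opposite direction: we design the abelian normal subgroup and the orbit, one prime at a time, so that the relevant sums have exactly one term and cannot vanish.

A second ingredient is the use of a polynomial function to control high powers in a finite $p$-quotient of a free group (Lemma~\ref{poly}). This idea is not ours: it appears in the work of J. Malestein and A. Putman~\cite{MP}, and it is closely related to the construction in~\cite{S}. We apply it to the relation subgroup of an arbitrary finite group, and then combine the different primes.

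Section 2 contains the character theory that we need, Section 3 the construction of suitable extensions of a given group, and Section 4 the proofs of the results stated above.

We follow~\cite{I} for notation, and we write $h(G)$ for the Fitting height of a solvable group $G$. Apart from free groups and $\mathbb Z$, all groups below are finite. The classification of finite simple groups is not used.

\section{Preliminaries}
Characters of a quotient of $G$ are identified with characters of $G$. An element $g$ acts \emph{fixed-point-freely} on a module $V$ if $\cent Vg=0$; this is certainly the case when some power of $g$ does so. We write $\zeta_s=e^{2\pi i/s}$.

We only need the prime case of the theorem of Lam and Leung.

\begin{lem}[\cite{LL}]\label{sum}
Let $s$ be a prime. If a sum of $n$ complex $s$-th roots of unity is zero, then $s$ divides $n$.
\end{lem}

The next lemma turns derangements into zeros. Its last part is the counting argument used for index $5$ in~\cite{ZYD}.

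\begin{lem}\label{bridge}
Let the group $B$ act transitively, but not necessarily faithfully, on $\Omega$. Let $s$ be a prime, and let $U$ be a $B$-invariant additive group of functions $\Omega\to\F_s$ that separates the points of $\Omega$. Then $G=U\rtimes B$ has an irreducible character $\chi$ of degree $|\Omega|$ such that
\[
\chi(ub)=\sum_{\omega\in\Omega,\ \omega b=\omega}\zeta_s^{u(\omega)}\qquad(u\in U,\ b\in B).
\]
Moreover:
\begin{description}
\item[(1)] if $B_0\leq B$ is transitive on $\Omega$, then the restriction of $\chi$ to $UB_0$ is irreducible;
\item[(2)] if $b$ fixes exactly one point, then $\chi(ub)$ is a root of unity;
\item[(3)] if $s>|\Omega|$, then $\chi(ub)=0$ if and only if $b$ is a derangement.
\end{description}
\end{lem}
\begin{proof}
The linear characters $\lambda_\omega(u)=\zeta_s^{u(\omega)}$ of $U$ are distinct, and $B$ permutes them as it permutes $\Omega$. So the inertia group of $\lambda_\omega$ is $UB_\omega$, and $ub\mapsto\lambda_\omega(u)$ is an extension of $\lambda_\omega$ to this group. By the Clifford correspondence it induces an irreducible character $\chi$ of $G$, and the induction formula gives the stated values.

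The same formula defines an irreducible character of $UB_0$, which proves (1). Part (2) is clear. Finally, if $s>|\Omega|$, then the sum has fewer than $s$ terms, so by Lemma~\ref{sum} it is zero only when it is empty.
\end{proof}

\begin{lem}\label{affine}
Let $X$ act linearly on a finite vector space $W$, and let $W\rtimes X$ act on $W$ by affine maps. If $x\in X$ acts fixed-point-freely on $W$, then each element of the coset $Wx$ fixes exactly one point. Otherwise, $Wx$ contains a derangement.
\end{lem}
\begin{proof}
The map $w\mapsto wx+v$ fixes $w$ if and only if $v=w(1-x)$. The endomorphism $1-x$ is bijective in the first case, and not surjective in the second.
\end{proof}

We close the section with the upper bound in Theorem A.

\begin{lem}\label{chief}
Let $G$ be solvable and let $\chi\in\irr G$ be nonlinear. Then $G$ has a chief factor $K/L$ such that $\cent G{K/L}=K$ and $K-L\subseteq\van\chi$.
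\end{lem}
\begin{proof}
Suppose that $\chi$ is induced from a maximal subgroup, and let $L$ be the core of this subgroup. Then $G/L$ is a solvable primitive permutation group, so its socle $K/L$ is a regular, self-centralizing, minimal normal subgroup. The elements of $K-L$ are derangements, hence zeros of $\chi$.

We may therefore assume that $\chi$ is primitive, and also faithful. Then $Z=\z G$ is cyclic and contains every abelian normal subgroup of $G$. Let $E/Z$ be a chief factor of $G$. We have $E'\leq Z=\z E$. Put $L=\cent GE$ and $K=EL$, so that $K/L$ is $G$-isomorphic to $E/Z$.

If $g\in K-L$, there is $e\in E$ with $1\neq z=[g,e]\in Z$. Then $\chi(g)=\chi(gz)$, and $z$ acts as a scalar different from $1$ in a representation affording $\chi$. Hence $\chi(g)=0$.

Finally, each $g\in\cent G{E/Z}$ gives a homomorphism $eZ\mapsto[e,g]$ from $E/Z$ to $Z$. As $Z$ is cyclic, there are at most $|E/Z|$ such homomorphisms, and the elements of $E$ already give $|E/Z|$ of them. So $g$ acts on $E$ as an inner automorphism, that is, $g\in K$.
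\end{proof}

\begin{pro}\label{upper}
If $G$ is solvable, then $\alpha(G)\leq h(G)$.
\end{pro}
\begin{proof}
Let $\chi_1,\ldots,\chi_n\in\irr G$ be nonlinear, with pairwise disjoint sets of zeros, and choose $K_i/L_i$ for $\chi_i$ as in Lemma~\ref{chief}. Being self-centralizing, $K_i/L_i$ is both the unique minimal normal subgroup and the Fitting subgroup of $G/L_i$.

Let $i\neq j$. Since $K_i-L_i$ and $K_j-L_j$ are disjoint, $L_i\neq L_j$. Assume that neither of $L_i,L_j$ contains the other. Then $K_i\leq L_iL_j$, so by Dedekind's lemma there is $x_i\in(K_i\cap L_j)-L_i$. Similarly, there is $x_j\in(K_j\cap L_i)-L_j$. But then $x_ix_j$ lies in both $K_i-L_i$ and $K_j-L_j$, a contradiction.

So we can assume that $L_1<\cdots<L_n$, and hence $K_i\leq L_{i+1}$ for $i<n$. It follows that $h(G/L_i)=1+h(G/K_i)\geq 1+h(G/L_{i+1})$. As $h(G/L_n)\geq1$, we get $h(G)\geq n$.
\end{proof}

\section{Auxiliary results}
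Our aim in this section is to construct, for a given group $A$, an extension of $A$ and a module on which all preimages of prescribed elements of $A$ act fixed-point-freely. We first work with a single prime.

\begin{hy}\label{set}
Let $A$ be a finite group and $p$ a prime. Let $F$ be the free group with basis $\{x_a\mid a\in A\}$, let $\varphi:F\to A$ be the epimorphism with $\varphi(x_a)=a$, and let $K=\ker\varphi$. Thus $K$ is free of some finite rank $d\geq 1$. Let $M=K/K'K^p\cong\F_p^d$, on which $A$ acts by conjugation, and write $\o y$ for the image in $M$ of $y\in K$. For $x\in F$, put $x^*=x^t\in K$, where $t$ is the order of $\varphi(x)$.
\end{hy}

\begin{lem}\label{rel}
Assume Setting~\ref{set}.
\begin{description}
\item[(1)] If $p$ divides the order of $\varphi(x)$, then $\o{x^*}\neq0$.
\item[(2)] For every $a\in A$ we have $\o{x_a^*}\neq0$, and the stabilizer in $A$ of the line spanned by $\o{x_a^*}$ is contained in $\la a\ra$.
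\end{description}
\end{lem}
\begin{proof}
(1) Let $t$ be the order of $\varphi(x)$. As $K\la x\ra$ is a free group, the homomorphism $K\la x\ra\to\mathbb Z/t\mathbb Z$ with kernel $K$ that sends $x$ to $1$ lifts to a homomorphism $\tau:K\la x\ra\to\mathbb Z$. Then $\tau(K)\subseteq t\mathbb Z$ and $\tau(x)\equiv1\pmod t$. So $y\mapsto\tau(y)/t$ induces a homomorphism $K\to\F_p$, and it sends $x^*$ to $1$ because $p$ divides $t$.

(2) Consider the group $\F_pA\rtimes A$, with product $(u,g)(u',g')=(u+gu',gg')$. Map $F$ to it by sending $x_a$ to $(1,a)$, and $x_c$ to $(0,c)$ for $c\neq a$. Restricting to $K$, we obtain a homomorphism of left $A$-modules $M\to\F_pA$, which sends $\o{x_a^*}$ to the sum $\sigma$ of the elements of $\la a\ra$. Now $\sigma\neq0$, and $g\sigma$ is a scalar multiple of $\sigma$ only if $g\in\la a\ra$.
\end{proof}

\begin{lem}\label{poly}
Assume Setting~\ref{set}. Let $m>d(p-1)$ be a power of $p$, and let $f:M\to\F_p$ be a function such that $f(cv)=cf(v)$ for all $c\in\F_p$ and $v\in M$. Then there is a normal subgroup $K_1$ of $F$, of finite $p$-power index in $K$, with the following properties.
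\begin{description}
\item[(1)] $Z=\la y^mK_1\mid y\in K\ra$ is an elementary abelian normal subgroup of $F/K_1$.
\item[(2)] There is a homomorphism $\ell:Z\to\F_p$ with $\ell(y^mK_1)=f(\o y)$ for all $y\in K$.
\item[(3)] If $y\in K$, $\o y\neq0$ and $y^iK_1\in Z$, then $m$ divides $i$.
\end{description}
\end{lem}
\begin{proof}
Fix a basis $y_1,\ldots,y_d$ of $K$, and use it to write the elements of $M$ as $v=(v_1,\ldots,v_d)$.

We first show that $f$ is given by a homogeneous polynomial of degree $m$. Each line of $M$ is spanned by a vector $u$ having some coordinate $u_i=1$. The polynomial
\[
e_u(v)=v_i\prod_{j\neq i}\bigl(1-(v_j-u_jv_i)^{p-1}\bigr)
\]
takes the value $c$ at $cu$, and vanishes off that line. So $f=\sum_uf(u)e_u$, with one $u$ for each line. Every monomial of $e_u$ is divisible by $v_i$, and its degree is at most $m$ and congruent to $m$ modulo $p-1$. Multiplying it by a suitable power of $v_i^{p-1}$ raises its degree to $m$ without changing its values. Hence
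\[
f(v)=\sum_w c_w\,v_{w_1}\cdots v_{w_m}
\]
for suitable $c_w\in\F_p$, where $w$ runs over the words of length $m$ in $1,\ldots,d$.

Let $R$ be the free associative $\F_p$-algebra on $X_1,\ldots,X_d$, modulo the monomials of degree larger than $m$, and let $J$ be the ideal generated by the $X_i$. Then $1+J$ is a finite $p$-group, and its subgroup $1+J^m$ is isomorphic to the additive group $J^m$. Define a homomorphism $\mu:K\to1+J$ by $\mu(y_i)=1+X_i$. If $\o y=v$, then $\mu(y)\equiv1+\sum_i v_iX_i$ modulo $J^2$. As $m$ is a power of $p$ and $J^{m+1}=0$, we get
\begin{equation}\label{power}
\mu(y^m)=1+\Bigl(\sum_iv_iX_i\Bigr)^m=1+\sum_wv_{w_1}\cdots v_{w_m}X_{w_1}\cdots X_{w_m}.
\end{equation}

Let $K_1$ be the intersection of the $F$-conjugates of $\ker\mu$. There are finitely many of them, and each is normal of $p$-power index in $K$. So $K/K_1$ is a finite $p$-group, and we can view $\mu$ as defined on it.

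Clearly $Z$ is normal in $F/K_1$, and $\mu(Z)\subseteq1+J^m$ by~(\ref{power}). The maps $z\mapsto\mu(z^g)$, for $g\in F/K_1$, therefore embed $Z$ in a direct power of $1+J^m$. This proves (1).

For (2), let $\ell_0:J^m\to\F_p$ be the linear map sending $X_{w_1}\cdots X_{w_m}$ to $c_w$. Put $\ell(z)=\ell_0(\mu(z)-1)$ and apply~(\ref{power}).

For (3), we can assume that $i>0$. Write $i=p^ki'$ with $i'$ coprime to $p$, and let $v=\o y$. Then $\mu(y^i)\equiv1+i'(\sum_j v_jX_j)^{p^k}$ modulo $J^{p^k+1}$. If $p^k<m$, the second summand is a nonzero homogeneous element of degree $p^k$, so $\mu(y^i)\notin1+J^m$ and $y^iK_1\notin Z$.
\end{proof}

\begin{pro}\label{oneprime}
Let $S$ be a closed subset of the group $A$, let $p$ be a prime, and let $m$ be a sufficiently large power of $p$. Then there are an epimorphism $C\to A$ whose kernel is a $p$-group, an elementary abelian normal subgroup $Z$ of $C$ contained in this kernel, and a homomorphism $\ell:Z\to\F_p$, such that the following hold.
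\begin{description}
\item[(1)] If the image of $c\in C$ lies in $A-S$ and its order $t$ is divisible by $p$, then $c^{tm}\in Z$ and $\ell$ is nonzero on every $C$-conjugate of $c^{tm}$.
\item[(2)] Every $a\in S$ has a preimage $c_a\in C$ such that $\la c_a\ra\cap Z\leq\ker\ell$.
\end{description}
\end{pro}
\begin{proof}
We use Setting~\ref{set}. Let $\Sigma\subseteq M$ be the union of the $A$-conjugates of the lines spanned by the vectors $\o{x_a^*}$, for $a\in S$. On each line of $M$ not contained in $\Sigma$ choose a nonzero linear function, and take the zero function on the other lines. This defines a function $f:M\to\F_p$, with $f(cv)=cf(v)$, that vanishes precisely on $\Sigma$. Apply Lemma~\ref{poly} to $f$, and put $C=F/K_1$.

(1) Write $c=xK_1$. By part (1) of Lemma~\ref{rel}, the vector $v=\o{x^*}$ is nonzero. It is fixed by $\varphi(x)$, because $x$ commutes with $x^*$. If $v$ were in $\Sigma$, then part (2) of Lemma~\ref{rel} would put $\varphi(x)$ in a conjugate of $\la a\ra$ for some $a\in S$, and hence in $S$. So neither $v$ nor any of its $A$-conjugates lies in $\Sigma$. Now $c^{tm}=(x^*)^mK_1\in Z$, and the values of $\ell$ on the conjugates of this element are the values of $f$ on the conjugates of $v$.

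(2) Let $c_a=x_aK_1$ and $y=x_a^*$. An element of $\la c_a\ra\cap Z$ lies in $K/K_1$, so it has the form $y^iK_1$. As $\o y\neq0$, part (3) of Lemma~\ref{poly} shows that $m$ divides $i$. Hence $\ell(y^iK_1)=(i/m)f(\o y)=0$.
\end{proof}

We now put the primes together. Allowing a different quotient of $A$ for each prime will give us control of the Fitting height.

\begin{pro}\label{glue}
Let $A$ be a group, $\pi$ a finite set of primes and $q\notin\pi$ a prime. For each $p\in\pi$, let $A_p$ be a quotient of $A$ and let $S_p$ be a closed subset of $A_p$. Then there are an epimorphism $H\to A$, with kernel $N$, and a nonzero finite $\F_qH$-module $V$ with $\cent HV\leq N$, such that the following hold.
\begin{description}
\item[(1)] $N$ is a nilpotent $\pi$-group, and $H$ embeds in $A\times\prod_{p\in\pi}C_p$, where $C_p$ has a normal $p$-subgroup with quotient $A_p$.
\item[(2)] Let $h\in H$. If, for some $p\in\pi$, the image of $h$ in $A_p$ lies outside $S_p$ and has order divisible by $p$, then $\la h\ra\cap N$ contains an element acting fixed-point-freely on $V$. In particular, $h$ acts fixed-point-freely on $V$.
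\item[(3)] If the image of $a\in A$ in $A_p$ lies in $S_p$ for all $p\in\pi$, then some preimage of $a$ in $H$ fixes a nonzero vector of $V$.
\end{description}
\end{pro}
\begin{proof}
For each $p\in\pi$, apply Proposition~\ref{oneprime} to $A_p$ and $S_p$, with a power $m_p$ of $p$ that is divisible by $|A|_p$. We obtain $C_p$, $Z_p$ and $\ell_p$. Let $H$ be the group of all $(a,(c_p))\in A\times\prod_p C_p$ such that $a$ and $c_p$ have the same image in $A_p$, for every $p\in\pi$. The projection $H\to A$ is surjective, and its kernel $N$ is the direct product of the kernels of the maps $C_p\to A_p$. This gives (1).

The group $Z=\prod_pZ_p$ is an abelian normal subgroup of $H$, contained in $N$. Let $k$ be a finite field of characteristic $q$ that contains a primitive $p$-th root of unity $\varepsilon_p$ for each $p\in\pi$. Define $\lambda:Z\to k^\times$ by $\lambda((z_p))=\prod_p\varepsilon_p^{\ell_p(z_p)}$, and let $V$ be the $kH$-module induced from $\lambda$, viewed over $\F_q$. Thus $V$ is a direct sum of $k$-lines, which $H/Z$ permutes regularly and on which $Z$ acts through the $H$-conjugates of $\lambda$. In particular, $\cent HV\leq Z\leq N$.

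For (2), write $h=(a,(c_r))$, let $t$ be the order of the image of $h$ in $A_p$, and let $e$ be the $p'$-part of $|H|$. For $r\neq p$, the order of a Sylow $p$-subgroup of $C_r$ divides $|A|_p$, and hence $m_p$. The same is true for $A$. Therefore all components of $z=h^{tm_pe}$ are trivial, except for the component $(c_p^{tm_p})^e$ in $C_p$. As $e$ is coprime to $p$, part (1) of Proposition~\ref{oneprime} shows that $z\in Z_p$ and that no conjugate of $\lambda$ takes the value $1$ on $z$. So $z$ acts fixed-point-freely on $V$.

For (3), let $h=(a,(c_p))$, where each $c_p$ is given by part (2) of Proposition~\ref{oneprime}. Then $\la h\ra\cap Z\leq\ker\lambda$. Take a nonzero vector in the line affording $\lambda$. It is fixed by $\la h\ra\cap Z$, and the distinct vectors of its $\la h\ra$-orbit lie in distinct lines of the above decomposition. Their sum is a nonzero vector fixed by $h$.
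\end{proof}

\section{Proof of the main theorems}

\begin{pro}\label{tower}
Let $p_1,\ldots,p_n$ be distinct primes. Then there are a solvable $\{p_1,\ldots,p_n\}$-group $G$ with $h(G)\leq n$ and nonlinear characters $\chi_1,\ldots,\chi_n\in\irr G$ such that:
\begin{description}
\item[(1)] if $j<i$ and $\chi_j(g)=0$, then $\chi_i(g)$ is a root of unity;
\item[(2)] $\prod_{i\in I}\chi_i$ is irreducible for every $I\subseteq\{1,\ldots,n\}$.
\end{description}
\end{pro}
\begin{proof}
We construct recursively a solvable $\{p_1,\ldots,p_{i-1}\}$-group $H_i$ with $h(H_i)\leq i-1$, and a nonzero finite $\F_{p_i}H_i$-module $V_i$. Given these, let $U_i$ be the group of affine functions $V_i\to\F_{p_i}$, and set
\[
G_i=U_i\rtimes(V_i\rtimes H_i),\qquad E_i=U_i\rtimes V_i.
\]
So $E_i$ is a normal Sylow $p_i$-subgroup of $G_i$ with complement $H_i$, and $h(G_i)\leq i$.

We start with $H_1=1$ and $V_1=\F_{p_1}$. Let $i>1$, and assume that $G_1,\ldots,G_{i-1}$ have been constructed, together with epimorphisms $G_{i-1}\to\cdots\to G_1$. Apply Proposition~\ref{glue} with
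\[
A=G_{i-1},\quad \pi=\{p_1,\ldots,p_{i-1}\},\quad q=p_i,\quad A_{p_j}=G_j,\quad S_{p_j}=\{1\},
\]
and let $H_i$ and $V_i$ be the resulting group and module. Then $H_i$ is a solvable $\pi$-group. The preimage of $E_j$ in $C_{p_j}$ is a normal $p_j$-subgroup with quotient $H_j$, so $h(C_{p_j})\leq j$. By part (1) of Proposition~\ref{glue}, $h(H_i)\leq i-1$, as required. The composition $G_i\to H_i\to G_{i-1}$ continues the chain of epimorphisms.

Let $\chi_i\in\irr{G_i}$ be the character given by Lemma~\ref{bridge} for the affine action of $V_i\rtimes H_i$ on $V_i$, with $s=p_i$ and $U=U_i$. It has degree $|V_i|>1$. We view all the $\chi_i$ as characters of $G=G_n$.

We claim that every zero of $\chi_j$ in $G_j$ has order divisible by $p_j$. Indeed, by Hall's theorem an element of order coprime to $p_j$ is conjugate to some $h\in H_j$, and $\chi_j(h)=|\cent{V_j}h|\neq0$.

Now let $j<i$ and let $g\in G$ be a zero of $\chi_j$. By the claim, the image of $g$ in $G_j$ has order divisible by $p_j$. By part (2) of Proposition~\ref{glue}, the image of $g$ in $H_i$ acts fixed-point-freely on $V_i$. So $g$ fixes exactly one point in the affine action on $V_i$, by Lemma~\ref{affine}, and (1) follows from part (2) of Lemma~\ref{bridge}.

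We prove (2) by induction on $|I|$, the case $|I|\leq1$ being clear. Let $i$ be the largest element of $I$. The product $\beta$ of the remaining characters is an irreducible character of $G_{i-1}$, and hence of $G_i/E_i$. The restriction of $\chi_i$ to $E_i$ is irreducible, by part (1) of Lemma~\ref{bridge}. So $\chi_i\beta$ is irreducible by Gallagher's theorem~\cite[Corollary 6.17]{I}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The group $G$ of Proposition~\ref{tower} satisfies $n\leq\alpha(G)$ and $h(G)\leq n$. By Proposition~\ref{upper}, $\alpha(G)=h(G)=n$, and no solvable group of Fitting height $n$ has a larger value of $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Given a graph, apply Proposition~\ref{tower} with odd primes, so as to have one character $\chi_v$ for each vertex $v$ and one character $\chi_e$ for each edge $e$. The sets of zeros of these characters are nonempty and pairwise disjoint. For each vertex $v$, the character
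\[
\psi_v=\chi_v\prod_{e\ni v}\chi_e
\]
is irreducible and nonlinear, and $\van{\psi_v}$ is the union of $\van{\chi_v}$ and of the sets $\van{\chi_e}$ with $v\in e$. So the $\psi_v$ are distinct, and for $v\neq w$ the characters $\psi_v$ and $\psi_w$ have a common zero if and only if some edge contains both $v$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Let $q$ be a prime not dividing $|A|$. If $A=1$, we take for $B$ the regular cyclic group of order $q$. So assume that $A\neq1$.

Apply Proposition~\ref{glue}, where $\pi$ is the set of prime divisors of $|A|$, and $A_p=A$ and $S_p=S$ for all $p\in\pi$. As $1\in S$, we obtain $H$, $N$ and $V$ such that:
\begin{description}
\item[(i)] every element of $H$ with image in $A-S$ acts fixed-point-freely on $V$;
\item[(ii)] every element of $S$ has a preimage in $H$ that fixes a nonzero vector of $V$.
\end{description}
If $S=\{1\}$, we replace $V$ by an irreducible submodule. Properties (i) and (ii) still hold, (i) gives $\cent HV\leq N$, and $N$ acts nontrivially on $V$ by part (2) of Proposition~\ref{glue}. In all cases, factoring out $\cent HV$, we can assume that $H$ is faithful on $V$.

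Let $H_0$ be the group of the $q$-tuples of elements of $H$ whose entries all have the same image in $A$. Let $\sigma$ be the cyclic shift of the coordinates. Then $X=H_0\rtimes\la\sigma\ra$ acts faithfully on $W=V^q$, and $B=W\rtimes X$ is a transitive permutation group on $W$. Define $\theta:B\to A$ to be trivial on $W\la\sigma\ra$ and to send a tuple in $H_0$ to the common image of its entries. This is an epimorphism, with kernel $W\rtimes(N^q\rtimes\la\sigma\ra)$.

Let $x\in X$ with $\theta(x)\notin S$. Since $\theta(x)$ is a power of $\theta(x^q)$ and $S$ is closed, $\theta(x^q)\notin S$. As $x^q\in H_0$, property (i) shows that $x^q$, and hence $x$, acts fixed-point-freely on $W$. By Lemma~\ref{affine}, the coset $Wx$ contains no derangement.

Conversely, let $a\in S$ and let $h$ be a preimage of $a$ as in (ii). Then $(h,\ldots,h)$ fixes a nonzero vector of $W$, so Lemma~\ref{affine} gives a derangement with image $a$. Thus $\theta$ maps the set of derangements onto $S$.

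The nontrivial elements of $W$ are derangements. The group $N^q\rtimes\la\sigma\ra$ is generated by $\sigma$ and the $q$ coordinate copies of $N$, and each of these generators $x$ fixes a nonzero vector of $W$. So each of the corresponding cosets $Wx$ contains a derangement, and $\ker\theta$ is generated by derangements.

Suppose that $S=\{1\}$. The $q$ summands of $W$ are irreducible $H_0$-modules. They are pairwise nonisomorphic, since the $i$-th copy of $N$ acts nontrivially on the $i$-th summand only. As $\sigma$ permutes them transitively, $W$ is an irreducible $\F_qX$-module, and so $B$ is primitive.

\smallskip
(2) Let $B$ and $\theta$ be as in (1), and let $\Omega$ be the set on which $B$ acts. Choose a prime $s>|\Omega|$, and let $U$ be the group of all functions $\Omega\to\F_s$. By part (3) of Lemma~\ref{bridge}, $G=U\rtimes B$ has an irreducible character $\chi$ whose zeros are precisely the elements $ub$, with $u\in U$ and $b$ a derangement. The composition of $G\to B$ with $\theta$ has the required properties.

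Finally, the kernels of $B\to A$ and $G\to A$ are solvable, because $N$ is nilpotent. So $B$ and $G$ are solvable whenever $A$ is.
\end{proof}

\begin{rem}
{\rm Both hypotheses in part (1) of Theorem C are natural.

Let $T$ be a transitive normal subgroup of a permutation group $B$ of degree larger than $1$, and let $g\in B$. The average number of fixed points on the coset $Tg$ is $1$. So $Tg$ contains a derangement if and only if one of its elements fixes two points, that is, if and only if $g$ stabilizes a $T$-orbit on ordered pairs of distinct points (compare~\cite{FGS}). This property passes to the powers of $g$. Hence the cosets containing derangements always form a closed subset of $B/T$, and Theorem C shows that every closed subset occurs.

Next, let $B=W\rtimes X$ be an affine group of $q$-power degree. Every $q$-element of $X$ fixes a nonzero vector, so it lies in $D(B)$ by Lemma~\ref{affine}. Therefore a finite group $A$ is isomorphic to $B/D(B)$, for some primitive affine group $B$ of $q$-power degree, if and only if $q$ does not divide $|A|$.}
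\end{rem}

\end{document}
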